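\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rk}{rk}

\title{Irreducibility and freeness in $\Z^d$ sofic shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\geq2$ we construct a sofic $\Z^d$ subshift on two symbols that is strongly irreducible with gap $1$ and on which $\Z^d$ acts freely. We also show that $d-1$ is the critical exponent for the complexity that a strongly irreducible subshift can force on all of its points.
\end{abstract}

\section{Introduction}

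\subsection{Statement of the main results}

Let $X\subseteq A^{\Z^d}$ be a subshift and $E,F\subseteq\Z^d$. A \textbf{gluing} of $x,y\in X$ along $E,F$ is a point of $X$ that equals $x$ on $E$ and $y$ on $F$. The subshift is \textbf{strongly irreducible (SI) with gap $g$} if gluings exist whenever the Euclidean distance between $E$ and $F$ exceeds $g$. It is \textbf{free} if none of its points is fixed by a non-zero shift, and \textbf{sofic} if it is a factor of a shift of finite type (SFT).

Points with finite orbit are dense in SI subshifts over $\Z$, by Bertrand and Weiss \cite{Be,CC}, and in SI SFTs over $\Z^2$, by Lightwood \cite{Li}. Hochman \cite{Ho} showed that for $d\geq2$ an SI subshift need not have any finite orbit. His example has points that are periodic in one direction. He asked whether an SI $\Z^2$ subshift can be free, and whether a sofic one can avoid finite orbits \cite[Problems 7.1 and 7.4]{Ho}. He also suggested that two symbols and gap $1$ should suffice for his theorem. We obtain all of this in a single system.

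\begin{thm}\label{thm:main}
For every $d\geq2$ and $\varepsilon>0$ there is a free sofic subshift $X\subseteq\{0,1\}^{\Z^d}$ that is strongly irreducible with gap $1$ and has entropy greater than $\log2-\varepsilon$.
\end{thm}

\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & \cite{Ho} & Theorem \ref{thm:main}\\ \hline
Stabilizers of points & infinite index & trivial\\ \hline
Alphabet & very large & $\{0,1\}$\\ \hline
Gap & $10$ & $1$\\ \hline
Sofic & not known & yes\\ \hline
\end{tabular}
\end{center}

Let $N_n(x)$ be the number of patterns on cubes of side $n$ that occur in $x$. Problem 7.2 of \cite{Ho} asks for which $\alpha$ there is an SI subshift all of whose points satisfy $N_n(x)\geq c2^{n^\alpha}$. We answer this for every $\alpha\neq d-1$.

\begin{thm}\label{thm:complexity}
Let $d\geq2$.
\begin{enumerate}
\item For all $c>0$ and $0<\alpha<d-1$ there is a non-empty SI $\Z^d$ subshift in which every point satisfies $N_n(x)\geq c2^{n^\alpha}$ for all $n\geq1$.
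\item Every non-empty SI $\Z^d$ subshift contains a point with $\log N_n(x)=O(n^{d-1})$.
\end{enumerate}
\end{thm}

\subsection{Discussion}

The parameters of Theorem \ref{thm:main} cannot be improved. The case $d=1$ is excluded by the Bertrand--Weiss theorem. A subshift that is SI with gap less than $1$ is a full shift. Nor can ``sofic'' be replaced by ``SFT'': in an SI SFT one can glue a thick slab $\Z^{d-1}\times[0,t]$ to a parallel copy of itself and repeat the part between them, which gives a point with a period. We do not decide whether an SI SFT in dimension $d\geq3$ must have a \emph{finite} orbit.

Free examples were known under weaker mixing conditions, such as Pavlov's square mixing system reported in \cite[Section 7]{Ho}; see also \cite{GS} for aperiodic SFTs with a growing gap. In the other direction, Poirier and Salo \cite{PS} proved that finite orbits are dense when gluings are produced by a block map. Salo \cite{Sa} has applied Hochman's example to automorphism groups.

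\subsection{Ideas from the construction}

We take from \cite{Ho} the following plan. A configuration belongs to $X$ if it admits a \textbf{certificate}, which is not written in the configuration and which points to sites witnessing aperiodicity. When a gluing destroys a witness, the witness is moved into the gap between $E$ and $F$, where we choose the symbols.

For freeness, a witness must be a pair of sites $u,u+v$ with $x_u\neq x_{u+v}$, for a prescribed $v$. The two sites have to move together, and we control only the one that lands in the gap. We meet this difficulty in two stages.

\begin{enumerate}
\item A witness is reached from its anchor by a \textbf{chain} that takes one step at each scale, along a cross. Nearby crosses intersect, so they cannot lie on opposite sides of the gap. Crosses are also thin, so only boundedly many chains come near any site.
\item With two symbols, a site in the gap can serve only one witness, so this bounded crowding must be removed altogether. We do so with nested cubes, placed inside a shape that has no sharp corners.
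\end{enumerate}

A certificate needs only polynomially many bits in $j$ to describe a cell at the $j$-th scale, and this makes $X$ sofic. Theorem \ref{thm:complexity} uses a separate construction, in which data is stored at the elements of a basis of a matroid and is moved into the gap by basis exchange.

\subsection{Standing notation}

Throughout, $d\geq2$. Elements of $\Z^d$ are \textbf{sites}. From now on $|u|$, $\dist$ and $\diam$ refer to the maximum norm. We write $Q(u,t)$ for the cube of sites within distance $t$ of $u$, and $E^{+t}=E+Q(0,t)$. Two sites are \textbf{adjacent} if their Euclidean distance is $1$, and connectedness refers to this relation.

A \textbf{splitting} is a partition $\Z^d=E\sqcup\Gamma\sqcup F$ in which no site of $E$ is adjacent to a site of $F$. Gap $1$ means that gluing along $E,F$ is possible for every splitting. A connected set that avoids $\Gamma$ lies in $E$ or in $F$.

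An \textbf{$\ell$-net} is a set whose points are at mutual distance at least $\ell$, and such that every site is at distance less than $\ell$ from it.

\begin{lem}\label{lem:nets}
Let $\A^x,\A^y$ be $\ell$-nets, $\dist(E,F)>10\ell$, and $1\leq t\leq4$. There is an $\ell$-net containing $\A^x\cap E^{+t\ell}$ and $\A^y\cap F^{+t\ell}$, all of whose other points are at distance greater than $(t-1)\ell$ from $E\cup F$.
\end{lem}
\begin{proof}
The union of the two sets is $\ell$-separated. Extend it to a maximal $\ell$-separated set. A site within $(t-1)\ell$ of $E\cup F$ is at distance less than $\ell$ from the union, so it is not added.
\end{proof}

\subsection{Organization of the paper}

Section \ref{sec:lemmas} contains the lemmas needed for stage (2). We define $X$ in Section \ref{sec:construction}, prove strong irreducibility in Section \ref{sec:SI}, and prove soficity in Section \ref{sec:sofic}. Theorem \ref{thm:complexity} is proved in Section \ref{sec:complexity}. Section \ref{sec:problems} lists what remains open.

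\section{Flat shapes and nested cubes (two combinatorial lemmas)}\label{sec:lemmas}

Fix the following constants, which depend only on $d$:
\[
K=2\cdot22^d+9^d,\quad m=8K,\quad \sigma_i=4^i-1,\quad k=4K(6\sigma_m+1)^d+1,\quad r=2k^d+1.
\]

\subsection{A shape without corners}

Let
\[
Z=\Big\{\sum_{w\in W}w \;\Big|\; W\subseteq Q(0,r)\Big\},\qquad S=Z+Q(0,r),\qquad B=S+Q(0,\sigma_m).
\]
Every point of $Z$ is joined to $0$ inside $Z$ by steps of norm at most $r$, so $S$ is connected. Adding $w$ to $W$, or removing it, shows that $Z$ has the following property, which $B$ inherits:
\begin{equation}\label{eq:flat}
\text{if }u\in B\text{ and }|w|\leq r,\text{ then }u+w\in B\text{ or }u-w\in B.
\end{equation}
Given a splitting, say that a site $c$ has \textbf{type $E$} if at most $k^d$ sites of $c+B$ lie outside $E$. Define type $F$ in the same way.

\begin{lem}\label{lem:shape}
For every splitting:
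\begin{enumerate}
\item If $c+B$ contains fewer than $k$ sites of $\Gamma$, then $c$ has type $E$ or type $F$.
\item If $c$ has type $E$ and $c'$ has type $F$, then $c+B$ and $c'+B$ are disjoint.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $G=(c+B)\cap\Gamma$. Call a site exposed if some axis-parallel line through it misses $G$. Since $d\geq2$, each coordinate of an unexposed site is the corresponding coordinate of a point of $G$. So at most $k^d$ sites are unexposed.

The set $c+B$ is the union of the cubes $Q=Q(c+z,r+\sigma_m)$, $z\in Z$. In such a cube choose, for each direction, a cross-section perpendicular to it that misses $G$. The union of these $d$ cross-sections is connected, and each exposed site of $Q$ is joined to it by a segment in $Q\setminus G$. Two of the cubes whose centers are within distance $r$ share more than $k^d$ sites, and so share an exposed site. Hence all exposed sites of $c+B$ lie in one connected set avoiding $\Gamma$, which is contained in $E$ or in $F$.

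(2) Suppose that $u$ belongs to both sets. For $1\leq t\leq r$ the set $\Sigma_t=\{p: |p-u|=t\}$ is connected. By \eqref{eq:flat}, each of $c+B$ and $c'+B$ contains at least half of $\Sigma_t$, so they either meet in $\Sigma_t$ or partition it. In both cases $\Sigma_t$ contains sites $p\in c+B$ and $p'\in c'+B$ that are equal or adjacent. Then $p\notin E$ or $p'\notin F$. The sets $\Sigma_t$ are disjoint, so $r\leq2k^d$, a contradiction.
\end{proof}

\subsection{Nests}

A \textbf{nest over $c$} is a sequence of cubes $T_0\subseteq T_1\subseteq\dots\subseteq T_m$ such that $T_i$ has radius $\sigma_i$ and the center of $T_m$ is in $c+S$. Thus $T_m\subseteq c+B$. The cube $T_0$ is a single site, the \textbf{foot} of the nest.

\begin{lem}\label{lem:nests}
Let $I\subseteq\{0,\dots,m-1\}$ have at most $4K$ elements, and for $i\in I$ let $O_i$ be a cube of radius $\sigma_i$. Let $U$ be the set of feet of those nests over $c$ that satisfy $T_i\cap O_i=\emptyset$ for all $i\in I$. Then $U$ is connected, and it omits fewer than $k$ sites of $c+B$.
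\end{lem}
\begin{proof}
Put $s_i=\sigma_{i+1}-\sigma_i$, so that $s_i>2\sigma_i$. If $T_{i+1}$ has center $p$, the permitted centers of $T_i$ form the set $\Phi_i(p)=Q(p,s_i)\setminus O_i'$. Here $O_i'$ is the cube of radius $2\sigma_i$ concentric with $O_i$, and $O'_i=\emptyset$ for $i\notin I$.

For $i\in I$, the set $\Phi_i(p)$ is the union of the $2d$ parts of $Q(p,s_i)$ that lie beyond the faces of $O_i'$. Each part is a box. For each coordinate at least one of its two parts is non-empty, and non-empty parts belonging to different coordinates intersect. So $\Phi_i(p)$ is non-empty and connected. If $p,p'$ are adjacent, then $Q(p,s_i)\cap Q(p',s_i)$ has an edge longer than the edges of $O_i'$, so $\Phi_i(p)$ meets $\Phi_i(p')$. These facts are trivial for $i\notin I$. Starting from the connected set $U_m=c+S$, we conclude that every $U_i=\bigcup_{p\in U_{i+1}}\Phi_i(p)$ is connected, and $U=U_0$.

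Every $u\in c+B$ is the foot of some nest over $c$. If that nest has $T_i\cap O_i\neq\emptyset$, then $u$ is within $3\sigma_m$ of the center of $O_i$. There are at most $4K(6\sigma_m+1)^d<k$ such sites.
\end{proof}

\section{Main construction}\label{sec:construction}

\subsection{Parameters}

Let $\Lambda$ be a power of $2$ with $\Lambda\geq8\diam B$. In particular $\Lambda>6K$. Set
\[
\ell_j=\Lambda^{2j},\qquad \tau_j=\ell_j/\Lambda,\qquad \rho_0=\Lambda/4,\qquad \rho_j=2\ell_j\quad(j\geq1).
\]
For $j\geq1$ the \textbf{cross} of level $j$ is the connected set
\[
C_j=\{u\in Q(0,10\ell_j)\mid u_1=0\text{ or }u_2=0\}.
\]
If $|c-c'|\leq10\ell_j$, then $c+C_j$ and $c'+C_j$ both contain $(c_1,c_2',c_3,\dots,c_d)$.

List the non-zero vectors of $\Z^d$ as $g_1,g_2,\dots$ by increasing norm, breaking ties lexicographically, and put $v_n=\lfloor\ell_n/|g_n|\rfloor g_n$. Since $|g_n|\leq n$, we have $\ell_n/2\leq|v_n|\leq\ell_n$.

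\subsection{Certificates and their parts}

A \textbf{chain} $a$ of \textbf{generation} $n\geq1$ with \textbf{anchor} $c$ is a sequence of sites $a_n,a_{n-1},\dots,a_0$ with
\[
a_n\in Q(c,\ell_n),\qquad a_j\in a_{j+1}+C_{j+1}+Q(0,\ell_j)\quad(0\leq j<n).
\]
Write $v_a=v_n$. The chain has two \textbf{sides} $(a,e)$, $e\in\{0,1\}$. The \textbf{level-$j$ end} of the side $(a,e)$ is $a_j+ev_a$, and its \textbf{territory} is $a_0+ev_a+B$. A \textbf{contact} is an unordered pair of sides of different chains whose territories intersect.

A \textbf{certificate of depth $J$} consists of the following.
\begin{itemize}
\item[(C1)] For each $1\leq n\leq J$, an $\ell_n$-net $\A_n$, and one chain of generation $n$ anchored at each of its points. We require \textbf{spacing} at every level $j\geq1$: if $p,q$ are level-$j$ ends of different chains and $|p-q|\leq\ell_j$, then $|p_1-q_1|>\tau_j$ and $|p_2-q_2|>\tau_j$.
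\item[(C2)] A colour in $\{0,\dots,m-1\}$ for each contact. Distinct contacts that involve a common chain have different colours.
\item[(C3)] A nest $(T^a_i)$ over $a_0$ for each chain $a$. We require \textbf{separation}: if the contact $\{(a,e),(b,f)\}$ has colour $i$, then $T_i^a+ev_a$ and $T_i^b+fv_b$ are disjoint.
\end{itemize}
If $u$ is the foot of the nest of $a$, we call $u$ and $u+v_a$ the two \textbf{feet} of $a$.

\emph{All feet in a certificate are distinct.} Indeed, the feet of two sides of different chains lie in disjoint territories if the sides are not in contact, and in disjoint cubes if they are.

\subsection{First corollaries of the definition}

We will build chains from the top level down, so the next lemma is stated for partly defined chains.

\begin{lem}\label{lem:room}
Fix nets $\A_1,\dots,\A_J$ and $0\leq j\leq J$. Suppose that the chains of generation greater than $j$ are defined down to level $j+1$ and satisfy spacing at that level, and that some chains are also defined at level $j$.
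\begin{enumerate}
\item Every cube of radius $\rho_j$ contains level-$j$ ends of at most $K$ chains.
\item Suppose that $j\geq1$ and that spacing holds for the level-$j$ ends defined so far. Let $a$ be a chain of generation at least $j$ that is not yet defined at level $j$. Let $p$ be its anchor if its generation is $j$, and any site of $a_{j+1}+C_{j+1}$ otherwise. Then $a_j\in Q(p,\ell_j)$ can be chosen so that spacing is preserved.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let the cube be $Q(u,\rho_j)$. Suppose that it contains a level-$j$ end of a chain of generation greater than $j$, and let $p'$ be the level-$(j+1)$ end of the same side. Then $|p'-u|\leq11\ell_{j+1}$, and for some $t\in\{1,2\}$,
\[
|p'_t-u_t|\leq\ell_j+\rho_j\leq\tau_{j+1}/2.
\]
Cover $Q(u,11\ell_{j+1})$ by $22^d$ cubes of diameter $\ell_{j+1}$. By spacing, all such $p'$ with the same $t$ in the same cube belong to one chain. This accounts for at most $2\cdot22^d$ chains. A chain of generation $j\geq1$ with an end in $Q(u,\rho_j)$ has its anchor in $Q(u,4\ell_j)$, and there are at most $9^d$ such anchors.

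(2) An end $q$ can conflict with $a_j+ev_a$ only if $q\in Q(p+ev_a,2\ell_j)$. By (1) there are at most $4K$ such pairs $(e,q)$. Each excludes $2\tau_j+1$ values for each of the first two coordinates of $a_j$, and $4K(2\tau_j+1)<2\ell_j+1$.
\end{proof}

Since $\diam B\leq\rho_0$, part (1) shows that \emph{each chain is involved in at most $4K$ contacts}.

\subsection{Definition of the subshift}

A configuration $x\in\{0,1\}^{\Z^d}$ is \textbf{compatible} with a certificate if, for every chain, it has different symbols at the two feet. Let $X_J$ be the set of configurations compatible with some certificate of depth $J$, and let
\[
X=\bigcap_{J\geq1}X_J.
\]
For fixed $J$, a certificate can be recorded using finitely many symbols per site, and its defining conditions have finite range. So $X_J$ is a subshift. Deleting the last generation shows that $X_{J+1}\subseteq X_J$.

\begin{lem}
$X$ is free.
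\end{lem}
\begin{proof}
If $x\in X$ has period $g_n$, then it has period $v_n$. This contradicts compatibility with any chain of generation $n$.
\end{proof}

\section{Strong irreducibility}\label{sec:SI}

\begin{prop}\label{prop:SI}
Each $X_J$ is non-empty and SI with gap $1$.
\end{prop}

By compactness, the same then holds for $X$.

\subsection{Proof setup}

Fix a splitting $(E,\Gamma,F)$ and points $x,y\in X_J$ with compatible certificates. We first coarsen the splitting to partitions $\Z^d=E_j\sqcup\Gamma_j\sqcup F_j$, $j\geq0$.

Let $\Gamma_0$ be the set of sites $c$ such that $c+B$ contains at least $k$ sites of $\Gamma$. By Lemma \ref{lem:shape}, the remaining sites split into a set $E_0$ of sites of type $E$ and a set $F_0$ of sites of type $F$. Then let
\[
E_{j+1}=\{c\mid c+C_{j+1}\subseteq E_j^{+\ell_j}\},\qquad
F_{j+1}=\{c\mid c+C_{j+1}\subseteq F_j^{+\ell_j}\},
\]
and let $\Gamma_{j+1}$ consist of all other sites. These sets have three properties.
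\begin{itemize}
\item[(Z1)] $\dist(E_j,F_j)>10\ell_j$.
\item[(Z2)] If $c\in\Gamma_{j+1}$, there is $p\in c+C_{j+1}$ with $Q(p,\ell_j)\subseteq\Gamma_j$.
\item[(Z3)] If $c\in E_{j+1}$, then $c+C_{j+1}+Q(0,\ell_j)\subseteq E_j^{+2\ell_j}$, and likewise for $F$.
\end{itemize}
For $j=0$, (Z1) follows from Lemma \ref{lem:shape}(2), because $B\supseteq Q(0,5)$. If (Z1) holds for $j$, then $E_j^{+\ell_j}$ and $F_j^{+\ell_j}$ are disjoint and non-adjacent. Since nearby crosses intersect, (Z1) holds for $j+1$. Since a cross is connected, a cross that lies in neither of these two sets has a point outside both, which is (Z2). Property (Z3) is immediate.

\subsection{Performing the gluing}

\subsubsection*{Step A: Anchors}

For $1\leq n\leq J$ apply Lemma \ref{lem:nets}, with $t=2$, to $E_n,F_n$ and the $\ell_n$-nets of the two certificates. This gives $\A_n$. Each anchor $c\in\A_n$ is inherited from $x$ and lies in $E_n^{+2\ell_n}$, or is inherited from $y$ and lies in $F_n^{+2\ell_n}$, or is new and satisfies $Q(c,\ell_n)\subseteq\Gamma_n$.

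\subsubsection*{Step B: Chains}

We define the level-$j$ points of the chains for $j=J,J-1,\dots,0$. We maintain spacing, and we ensure that at level $j$ every chain of generation at least $j$ is of one of three kinds:
\begin{itemize}
\item \textbf{loose}: one of its level-$j$ ends is in $\Gamma_j$;
\item \textbf{$x$-bound}: both ends are in $E_j$, and from its anchor down to level $j$ it coincides with a chain of the same generation in the certificate of $x$;
\item \textbf{$y$-bound}: the same with $F_j$ and $y$.
\end{itemize}

First consider the chains that are $x$-bound at level $j+1$, together with those of generation $j$ whose anchor is inherited from $x$. Give each of them the level-$j$ point that it has in the certificate of $x$. By (Z3) and Step A, both its ends lie in $E_j^{+4\ell_j}$. By (Z1) they are not in $F_j$, so the chain is loose or $x$-bound. Do the same for $y$. Spacing holds within each of these two groups because it holds in the given certificates. It holds between them because their ends are more than $2\ell_j$ apart.

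Each remaining chain $a$ has a new anchor of generation $j$, or is loose at level $j+1$. In the first case let $p$ be the anchor and $e=0$. In the second case (Z2) provides $e\in\{0,1\}$ and $p\in a_{j+1}+C_{j+1}$. In both cases
\[
Q(p+ev_a,\ell_j)\subseteq\Gamma_j.
\]
Treat these chains one at a time. If $j\geq1$, choose $a_j\in Q(p,\ell_j)$ by Lemma \ref{lem:room}(2). If $j=0$, take $a_0=p$. They are all loose at level $j$.

This establishes (C1). From now on the three kinds refer to level $0$.

\subsubsection*{Step C: Colours and nests}

By Lemma \ref{lem:shape}(2), there is no contact between an $x$-bound and a $y$-bound chain. A contact between two $x$-bound chains keeps its colour from the certificate of $x$, and similarly for $y$. Colour the other contacts greedily. This is possible because a contact shares a chain with fewer than $8K=m$ others. So (C2) holds.

Give the $x$-bound and $y$-bound chains their original nests. These satisfy separation. We now visit every chain once, first the bound ones and then the loose ones, and preserve separation at every visit.

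When we visit $a$, consider each contact $\{(a,e),(b,f)\}$ for which $b$ already has a nest. If its colour is $i$, put $O_i=T_i^b+fv_b-ev_a$. By (C2) there is at most one such cube for each $i$, and there are at most $4K$ in all. A nest for $a$ preserves separation exactly when $T_i^a\cap O_i=\emptyset$ for these $i$. Let $U$ be the set of feet of such nests, as in Lemma \ref{lem:nests}.

\begin{itemize}
\item Suppose that $a$ is $x$-bound. Its current foot $u$ is in $U$. If $u$ and $u+v_a$ are both in $E$, change nothing. Otherwise $u+ev_a\notin E$ for some $e$. The site $a_0+ev_a$ has type $E$, and $|B|>k+k^d$, so $U+ev_a$ also contains a site of $E$. Being connected, $U+ev_a$ meets $\Gamma$. Replace the nest by a permitted one that gives $a$ a foot in $\Gamma$.
\item If $a$ is $y$-bound, proceed symmetrically.
\item If $a$ is loose, one of its territories $a_0+ev_a+B$ contains at least $k$ sites of $\Gamma$. Hence $U+ev_a$ meets $\Gamma$, and we choose a permitted nest that gives $a$ a foot in $\Gamma$.
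\end{itemize}

Each nest is changed at most once, so the final nests satisfy (C3).

\subsubsection*{Step D: Symbols}

Let $z$ equal $x$ on $E$ and $y$ on $F$. A chain with no foot in $\Gamma$ has kept its feet from $x$, and both are in $E$, or has kept them from $y$, and both are in $F$. Such a chain already sees two different symbols. For every other chain, define $z$ at its feet in $\Gamma$ so that the two symbols differ. These choices do not interfere, because all feet are distinct. Define $z$ arbitrarily elsewhere. Then $z\in X_J$ is a gluing of $x$ and $y$.

If $E=F=\emptyset$, then all $E_j,F_j$ are empty and the procedure makes no use of $x$ or $y$. So $X_J\neq\emptyset$. This proves Proposition \ref{prop:SI}. \qed

\subsection{Entropy}

A foot is within $\diam B\leq\Lambda/8$ of the level-$0$ end of its side. By Lemma \ref{lem:room}(1), a cube of radius $\Lambda/8$ contains at most $2K$ feet. Given a certificate, the symbols at all other sites are arbitrary. So on any disjoint union $V$ of finitely many such cubes, $X_J$ has at least $2^{(1-\delta)|V|}$ patterns, where $\delta=2K(4/\Lambda)^d$. The bound does not depend on $J$, so it holds for $X$. Thus $X$ has entropy at least $(1-\delta)\log2$, which exceeds $\log2-\varepsilon$ when $\Lambda$ is large.

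\section{Soficity}\label{sec:sofic}

\subsection{A criterion}

The criterion below belongs to the tradition of hierarchical computation in tilings \cite{Ro,DRS}, and general realization theorems of this kind are developed in \cite{CGPV}. We claim no novelty for it, but we prove the form that we need. The proof uses the usual simulation of Turing machines by Wang tiles, and the theorem of Mozes \cite{Mo} that a $\Z^2$ subshift generated by a deterministic $2\times2$ substitution is sofic.

A \textbf{grid} is a sequence of partitions of $\Z^d$, each refining the next, where the $j$-th ($j\geq0$) is a translate of the standard partition into cubes with $\ell_j$ sites on a side. These cubes are the \textbf{$j$-cells}.

Fix a polynomial $P$, an integer $D$, and a polynomial-time algorithm called the \textbf{test}. A \textbf{labelling} of a grid assigns to each $j$-cell a non-empty binary word of length at most $P(j)$. Its \textbf{output} is the configuration formed by the first bits of the labels of the $0$-cells. The labelling is \textbf{accepted} if, for every $j\geq0$ and every $(j+1)$-cell $\Delta$, the test accepts the following input: $j$ in unary, and the labels of all $j$-cells and $(j+1)$-cells within $D\ell_{j+1}$ of $\Delta$, listed by position relative to $\Delta$.

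\begin{prop}\label{prop:criterion}
Let $Y\subseteq\{0,1\}^{\Z^d}$. Suppose that the output of every accepted labelling is in $Y$, and that for every $y\in Y$, every grid has an accepted labelling with output $y$. Then $Y$ is sofic.
\end{prop}
\begin{proof}
\emph{A skeleton.} Let $\nu$ be the $2$-adic valuation. At $(s,t)\in\mathbb{N}^2$ record the parities of $\nu(s)$ and $\nu(t)$, whether each is zero, and $\nu(s)-\nu(t)$ truncated to $[-2,2]$. This symbol determines the symbols at the four sites $(2s,2t)+\{0,1\}^2$, so it defines a substitution, whose subshift is sofic by Mozes's theorem.

Take one copy of this subshift for each pair of coordinates of $\Z^d$, constant in the other directions, and require the copies to show the same parities for each coordinate. The sequence of parities of $\nu(u_t-\omega_t)$ determines the $2$-adic integer $\omega_t$. So we get a sofic shift in which each configuration has a vector $\omega$ of $2$-adic integers, and shows at $u$ the above data for the valuations $\nu_t(u)=\nu(u_t-\omega_t)$. The parity of a finite valuation is always shown correctly, and so is a truncated difference in which at least one valuation is finite. Every $\omega$ with no integer coordinate occurs, and for it all valuations are finite.

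\emph{Finite labels on dyadic cubes.} Let $L_i=\{u\mid\nu_t(u)=i\text{ for all }t\}$. The cubes $u+[-2^i,2^i)^d$, $u\in L_i$, together with the single sites, form a nested family of dyadic partitions. Put a label from a fixed finite set on each dyadic cube, stored at $u$. We claim that local rules can enforce any fixed relation between the label of a cube and the labels of its neighbours and children.

The set $L_i'=\{u\mid\nu_t(u)\in\{i,i+1\}\text{ for all }t\}$ is a product of subsets of $\Z$, and so is a stretched copy of $\Z^d$. It contains $L_i$ and $L_{i+1}$, and in it the relation has range $3$. Use one layer for all even $i$ and another for all odd $i$. Within a layer, the skeleton identifies the points of the sets $L_i'$, and an axis-parallel line meets at most one of these sets. A symbol can therefore be carried along a line from each point of $L_i'$ to the next, and any fixed finite-range rule can be imposed on all the $L_i'$. The relation between single sites and $L_0$ is an ordinary local rule. This proves the claim.

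After enlarging the set of labels, the relation may also involve descendants of bounded depth, and may depend on $i$ modulo a constant and on finitely many small values of $i$.

\emph{Cells.} Call the dyadic cubes of side $\Lambda^j$ the $j$-pixels. We group them into $j$-cells, with $\Lambda^j$ pixels on a side, as follows. Each $j$-pixel marks those of its faces that lie on a cell boundary; for $j=0$ all faces are marked. It also carries an address in $(\Z/\Lambda^2\Z)^d$, which is constant on cells and increases by the $t$-th unit vector across a boundary in direction $t$. We require the boundaries at which this coordinate of the address returns to $0$ to lie on faces of $(j+1)$-pixels, and to be exactly the marked faces of those pixels. By induction the cells form a grid.

\emph{Registers.} A register of a $j$-cell assigns to its pixels a symbol that depends only on the first coordinate, so it holds a word of length $\Lambda^j$. Add a copy that depends only on the second coordinate and agrees with the first where the two coordinates, measured from the corner of the cell, are equal. Local rules can then equate registers of neighbouring cells across any face.

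Give each $j$-cell a register for $j$ in unary, one for its label, and one for the label of each $j$-cell within $(D+2)\Lambda^2$ cells of it. Words are padded with blanks. The number of registers is independent of $j$, and equalities between neighbours force the copies to be correct.

\emph{The test.} A $(j+1)$-pixel can read the $j$-pixels inside it. So the first row of pixels of a $(j+1)$-cell sees, starting at its corner, its own registers and those of the $j$-cell at that corner. These contain the whole input of the test. On a two-dimensional face of the cell, simulate a Turing machine that starts from this row. It checks the format and lengths of the words, checks that the two unary counters differ by one, and runs the test. We require it to accept within the $\Lambda^{j+1}$ steps available. For all large $j$ there is enough time and space. For the finitely many other $j$, store the labels in the alphabet and check the test by rules of finite range.

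Every configuration of the resulting system gives an accepted labelling. Conversely, given $y\in Y$, choose $\omega$ with no integer coordinate, and take the grid formed by its dyadic cubes of sides $\ell_j$. An accepted labelling of this grid with output $y$ gives a configuration of the system. So $Y$ is a factor of an SFT.
\end{proof}

\subsection{Application to certificates}

A \textbf{$j$-record} describes one side of a chain from level $j$ down. It consists of sites $p_j,\dots,p_0$ with $p_i\in p_{i+1}+C_{i+1}+Q(0,\ell_i)$, a nest over $p_0$, a bit, and a subset of $\{0,\dots,m-1\}$ called its palette. It is located at $p_j$. Deleting $p_j$ gives its \textbf{truncation}, a $(j-1)$-record.

Fix a grid and a configuration $x$. Consider systems consisting of a set $\mathcal R_j$ of $j$-records for each $j\geq0$ and a set $\A_j$ for each $j\geq1$, subject to the following rules.
\begin{enumerate}
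\item $\A_j$ is an $\ell_j$-net. Each $c\in\A_j$ points to two records in $\mathcal R_j$. The first is located in $Q(c,\ell_j)$. The sites and nest of the second are those of the first translated by $v_j$. The two have opposite bits and disjoint palettes.
\item Truncation maps $\mathcal R_{j+1}$ injectively into $\mathcal R_j$. No record is pointed to twice, and none is both pointed to and a truncation.
\item For $j\geq1$, the locations of any two records in $\mathcal R_j$ satisfy the spacing condition, unless the same anchor points to both.
\item The bit of a record in $\mathcal R_0$ is the symbol of $x$ at the foot of its nest. Each pair of records in $\mathcal R_0$ whose territories $p_0+B$ meet has a colour $i$, and the $i$-th cubes of their nests are disjoint. The pairs containing a given record have distinct colours, all in its palette.
\item At most $2K$ records of $\mathcal R_j$ are located in any $j$-cell.
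\end{enumerate}

If such a system exists, then $x\in X$. Indeed, the anchors of generations at most $J$ define chains and nests. By rule 2, distinct sides give distinct records at each level. Rules 1, 3 and 4 then give (C1)--(C3) and compatibility.

Conversely, let $x\in X$. A compatible certificate of depth $J$ gives a system satisfying the rules up to level $J$, where the palette of a side is the set of colours of its contacts. Distinct sides give distinct records because their feet differ. The two sides of a chain of generation $n$ are offset by $|v_n|\geq\ell_n/2$, so they impose no condition on each other in rule 4, or in rule 3 at levels below $n$. Rule 5 follows from Lemma \ref{lem:room}(1). Letting $J\to\infty$, compactness gives a complete system.

Label each $j$-cell by the anchors and records located in it, together with their pointers, in coordinates relative to its corner. For $j=0$ include the colours, and put the symbol of $x$ first. A label has $O((j+1)^2)$ bits. The rules at levels $j$ and $j+1$ have range at most $30\ell_{j+1}$. Near a given cell they amount to computing $v_j$ and $v_{j+1}$ and making polynomially many comparisons of integers with $O(j+1)$ digits. This includes the covering condition for a net, which asks whether boundedly many cubes cover a cell. Proposition \ref{prop:criterion} now shows that $X$ is sofic, which completes the proof of Theorem \ref{thm:main}. \qed

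\section{Complexity of points}\label{sec:complexity}

\subsection{The upper bound}

Let $Y\subseteq A^{\Z^d}$ be non-empty and SI with integer gap $g$. Let $P_0$ be a symbol occurring in $Y$. Given a pattern $P_i$ of $Y$ on a cube of side $s_i$, glue $2^d$ copies of it, separated by corridors of width $g$, to get a pattern $P_{i+1}$ of side $2s_i+g$. By compactness there is $x\in Y$ all of whose finite patterns occur in $P_i$ for large $i$.

Given $n$, take the least $i$ with $s_i\geq n$. In every later pattern the copies of $P_i$ form an array of period $s_i+g=O(n)$. A window of side $n$ is determined by its position modulo this period and by its symbols in the corridors of the array, of which there are at most $dgn^{d-1}$. So $N_n(x)\leq O(n^d)\,|A|^{dgn^{d-1}}$. This proves Theorem \ref{thm:complexity}(2).

\subsection{A matroid on a cube}

Let $M=|Q(0,201d)|$, and let $R$ be an integer so large that
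\[
\mu=\lfloor R^{d-1}/(M+2)\rfloor>\max\{1,R^\alpha\}.
\]
Put $h=(M+2)\mu$, $L=100dR$ and $G=Q(0,L)$. For $V\subseteq G$ let $b(V)$ be the number of sites of $V$ adjacent to $G\setminus V$. Call $V$ \textbf{small} if $|V|\leq|G|/4$.

Join each site of $V$ to each site of $G\setminus V$ by correcting the coordinates in order. Each of these paths contains a site counted by $b(V)$, and a given site is on at most $d(2L+1)^{d+1}$ of them. So $b(V)\geq|V|\,|G\setminus V|/(d(2L+1)^{d+1})$. As $h\leq R^{d-1}$, it follows that
\begin{equation}\label{eq:iso}
\text{if }|V|\leq\tfrac34|G|\text{ and }b(V)\leq2h,\text{ then }V\text{ is small.}
\end{equation}
For $W\subseteq G$ define
\[
\rk W=\min\big(\{h\}\cup\{b(V)\mid W\subseteq V\subseteq G,\ V\text{ small}\}\big).
\]
This is an instance of the tangle matroid of Robertson and Seymour \cite{RS}.

\begin{lem}\label{lem:matroid}
The function $\rk$ is the rank function of a matroid of rank $h$ on $G$. Suppose that $G=G_E\sqcup G_\Gamma\sqcup G_F$, that no site of $G_E$ is adjacent to $G_F$, and that $\rk G_\Gamma<h$. Then one of the sets $G_\Gamma\cup G_F$ and $G_\Gamma\cup G_E$ is small and is spanned by $G_\Gamma$.
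\end{lem}
\begin{proof}
Clearly $\rk$ is monotone, $0\leq\rk W\leq|W|$, and $\rk G=h$. The function $b$ is submodular, because the operation of taking the sites of $V$ not adjacent to $G\setminus V$ is monotone and commutes with intersections. Suppose that $W,W'$ have ranks less than $h$, attained by $V,V'$. Then $b(V\cup V')<2h$, so $V\cup V'$ is small by \eqref{eq:iso}. Hence
\[
\rk(W\cup W')+\rk(W\cap W')\leq b(V\cup V')+b(V\cap V')\leq\rk W+\rk W'.
\]
If one of the two ranks is $h$, the same inequality follows from monotonicity. So $\rk$ is a matroid rank function.

Let $V$ attain $\rk G_\Gamma$. By symmetry assume $|G_F|\leq|G|/2$, and put $V'=V\cup G_F$. Since $G\setminus V'\subseteq G_E$, every site counted by $b(V')$ is counted by $b(V)$. So $V'$ is small by \eqref{eq:iso}, and $\rk(G_\Gamma\cup G_F)\leq b(V')\leq\rk G_\Gamma$.
\end{proof}

\subsection{Decoding}

Put $r_n=R^n$ and $\beta_n=\beta_0\mu^n$, with $\beta_0$ to be chosen below. Fix words $\theta_n\in\{0,1\}^{\beta_n}$. An \textbf{$n$-system} is an $r_n$-net $\A$ with a label at each of its points. A label consists of $M+2$ fields of $\beta_n$ bits each: $M$ \textbf{compartments} indexed by $Q(0,201d)$, a \textbf{control field}, and a last field equal to $\theta_n$. The only $1$-net is $\Z^d$, so a $0$-system is a configuration over a finite alphabet.

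For a site $u$, let $[u]$ be the nearest point of $\A$, with ties broken by the lexicographic order of $[u]-u$. For a site $c$, define an injection $\varphi_c:G\to\A$ by $\varphi_c(w)=[c+2r_nw]$. An $n$-system is decoded to an $(n+1)$-system as follows. Integer parts of vectors are taken coordinatewise.

\begin{itemize}
\item The control field is divided into slots indexed by $Q(0,3L)$. The \textbf{header} of $q\in\A$ is the bitwise sum modulo $2$, over all $q'\in\A\cap Q(q,3Lr_n)$, of slot $\lfloor(q-q')/r_n\rfloor$ of $q'$.
\item A header either is blank, or names a site $c$ with $[c]=q$ (by giving $c-q$) and an ordered basis $(w_1,\dots,w_h)$ of the matroid. This takes $O(n+1)$ bits, so for large $\beta_0$ the slots are long enough for every $n$. The named sites form the new net.
\item The label of a named site $c$ is the concatenation, for $i=1,\dots,h$, of compartment $\lfloor(c-q_i)/r_{n+1}\rfloor$ of $q_i=\varphi_c(w_i)$. It has the right length, since $h\beta_n=(M+2)\beta_{n+1}$.
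\end{itemize}

Decoding is defined if all headers are well formed and the result is an $(n+1)$-system. Since the nets are separated, each slot is used by at most one header, and each compartment by at most one named site.

Let $Y_J$ be the subshift of configurations that can be decoded $J$ times, and let $Y=\bigcap_JY_J$.

\subsection{Gluing}

\begin{prop}
$Y$ is non-empty, and admits gluing along all $E,F$ with $\dist(E,F)>10$.
\end{prop}
\begin{proof}
By compactness it suffices to treat $Y_J$. Let $x,y\in Y_J$ have decoded nets $\A_n^x,\A_n^y$.

\emph{Nets, from the bottom up.} Put $E_0=E$ and $F_0=F$. Suppose that $\dist(E_n,F_n)>10r_n$, and let $\Gamma_n$ be the complement of $E_n\cup F_n$. By Lemma \ref{lem:nets} with $t=4$, choose an $r_n$-net $\A_n$ that agrees with $\A_n^x$ on $E_n^{+3r_n}$ and with $\A_n^y$ on $F_n^{+3r_n}$.

For each site $c$, pull back $E_n,\Gamma_n,F_n$ by $\varphi_c$ to get a partition $G=G_E\sqcup G_\Gamma\sqcup G_F$. Adjacent sites of $G$ have images within $4r_n$, so $G_E$ and $G_F$ are not adjacent. Put $c\in\Gamma_{n+1}$ if $\rk G_\Gamma=h$. Otherwise, by Lemma \ref{lem:matroid}, exactly one of $G\setminus G_E$ and $G\setminus G_F$ is small, and it is spanned by $G_\Gamma$. Put $c\in E_{n+1}$ in the first case and $c\in F_{n+1}$ in the second.

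Suppose that $c\in E_{n+1}$, $c'\in F_{n+1}$ and $|c-c'|\leq10r_{n+1}$. Choose $t\in Q(0,5R)$ with $|c+2r_nt-c'|\leq r_n$. Since $|G\cap(G-t)|>|G|/2$, some $w$ has $\varphi_c(w+t)\in E_n$ and $\varphi_{c'}(w)\in F_n$. These two points are within $3r_n$, a contradiction. So $\dist(E_{n+1},F_{n+1})>10r_{n+1}$, and we can continue.

\emph{Labels, from the top down.} At every level $n\leq J$, the points of $\A_n$ in $E_n$ receive their labels from $x$, and those in $F_n$ from $y$. Label the other points of $\A_J$ in any permitted way. Given the labels at level $n+1$, we fill in the labels on $\A_n\cap\Gamma_n$ so that level $n$ decodes to level $n+1$.

First we choose a basis for each $c\in\A_{n+1}$. If $c\in\Gamma_{n+1}$, take a basis inside $G_\Gamma$. If $c\in E_{n+1}$, start from the basis that $c$ has in $x$, and keep those $w_i$ that lie in $G_E$. For these, $\varphi_c(w_i)$ is the same point as in $x$, because the nets agree on $E_n^{+3r_n}$. So the compartment already has the right content. The other $w_i$ are spanned by $G_\Gamma$, so we can replace them by elements of $G_\Gamma$ and still have a basis. Treat $c\in F_{n+1}$ symmetrically. For each basis element in $G_\Gamma$, write the required part of the label of $c$ in the corresponding compartment.

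These choices prescribe the header of each $q\in\A_n$. Note that at most one $c\in\A_{n+1}$ has $[c]=q$. If the window $Q(q,3Lr_n)$ contains a point of $\A_n\cap\Gamma_n$, we use its slot to give the header the prescribed value.

Suppose that the window contains no such point. The map $u\mapsto[u]$ takes the connected set $Q(q,(3L-1)r_n)$ into the window, and takes adjacent sites to points within $2r_n$. So its image lies in one of $E_n,F_n$, say $E_n$. The window is then contained in $E_n^{+2r_n}$, and the header of $q$ is the same as in $x$. Moreover, every $c\in Q(q,r_n)$ has $G_E=G$, and so lies in $E_{n+1}$. Hence $\A_{n+1}$ agrees with $\A_{n+1}^x$ on $Q(q,r_n)$, and no basis there was changed. The header of $x$ is therefore the prescribed one.

At level $0$ we obtain a gluing of $x$ and $y$. Taking $E=F=\emptyset$ shows that $Y_J\neq\emptyset$.
\end{proof}

\subsection{The lower bound}

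It remains to choose the words $\theta_n$. For each $n$ pick $n'>n$ with $\mu^{n'-n}\geq2^{\beta_n}$, using different values of $n'$ for different $n$. Let $\theta_{n'}$ be a concatenation of words of length $\beta_n$ in which every such word is used. The other $\theta$'s are arbitrary.

Every field at level $j+1$ is a concatenation of $\mu$ fields at level $j$. So for each $x\in Y$, every word of length $\beta_n$ appears as a field of some level-$n$ label of $x$. The level-$n$ label at $q$ is determined by the pattern of $x$ on $Q(q,Cr_n)$, where the integer $C$ does not depend on $n$. Hence
\[
N_{2Cr_n+1}(x)\geq2^{\beta_n}/(M+2).
\]
Let $\alpha'=\log\mu/\log R$, so that $\alpha'>\alpha$. Since $N_s(x)$ is non-decreasing in $s$, there is $\gamma>0$ with $N_s(x)\geq2^{\gamma s^{\alpha'}}$ for all $x\in Y$ and all $s\geq s_0$, where $s_0$ is independent of $x$. Passing to the higher block presentation on cubes of side $t+1$ preserves strong irreducibility and replaces $N_s$ by $N_{s+t}$. For large $t$ we have $2^{\gamma(s+t)^{\alpha'}}\geq c2^{s^\alpha}$ for all $s\geq1$. This proves Theorem \ref{thm:complexity}(1). \qed

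\section{Concluding remarks and problems}\label{sec:problems}

The SFT that covers $X$ in Section \ref{sec:sofic} is free, so it is not SI. Our construction therefore does not settle the following question, which is Problem 7.5 of \cite{Ho} when $d=3$.

\begin{problem}
For $d\geq3$, does every non-empty SI $\Z^d$ SFT have a finite orbit?
\end{problem}

The decoding in Section \ref{sec:complexity} loses a constant factor of capacity at each scale, and so it misses the critical exponent itself.

\begin{problem}
Is there a non-empty SI $\Z^d$ subshift in which every point satisfies $\log N_n(x)\geq cn^{d-1}$, for some $c>0$ and all $n$?
\end{problem}

Finally, our use of crosses and of commuting translations is specific to $\Z^d$.

\begin{problem}
Which finitely generated groups admit a non-empty free SI subshift?
\end{problem}

\end{document}
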